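\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=2.6cm]{geometry}
\setenumerate{label=(\roman*)}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\med}{med}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[defn]{Remark}

\title{Rigid free-by-cyclic groups need not be co-Hopfian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A group is co-Hopfian if it is isomorphic to none of its proper subgroups. We construct a free-by-cyclic group which is not co-Hopfian, although it splits over no abelian subgroup, and indeed over no subgroup with non-trivial centraliser. The splitting criteria known for hyperbolic groups and knot groups therefore do not extend to free-by-cyclic groups. When the first Betti number is one and the monodromy grows exponentially, we do obtain a necessary and sufficient criterion in terms of cyclic splittings. The proof also determines which outer automorphisms of a free group commute with a non-surjective injective endomorphism.
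\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a free group of finite rank at least two, and let $\varphi\in\Aut(F)$ represent $\Phi\in\Out(F)$. The group
\[
G=F\rtimes_\Phi\ZZ=\langle F,t\mid txt^{-1}=\varphi(x)\text{ for all }x\in F\rangle
\]
is called \emph{free-by-cyclic}, with \emph{fibre} $F$ and \emph{monodromy} $\Phi$. We denote by $\chi\colon G\to\ZZ$ the homomorphism that kills $F$ and sends $t$ to $1$. A \emph{proper self-embedding} of a group is an injective endomorphism which is not surjective, and a group is \emph{co-Hopfian} if it has none.

In several classes closely related to free-by-cyclic groups, proper self-embeddings exist only in the presence of a splitting over an abelian subgroup. Sela proved that a non-cyclic torsion-free hyperbolic group is co-Hopfian unless it is a free product \cite{Sela}. By Brinkmann's theorem \cite{Brinkmann}, this makes $G$ co-Hopfian whenever $\Phi$ is atoroidal. Gonz\'alez-Acu\~na and Whitten showed that the group of a non-trivial knot fails to be co-Hopfian exactly for torus, cable and composite knots \cite{GAW}, and all of these groups split over $\ZZ$. For geometrically finite Kleinian groups, Delzant--Potyagailo give a criterion in terms of virtually abelian splittings \cite{DP}.

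It is natural to ask whether the same principle holds for all free-by-cyclic groups. If $\Phi$ grows exponentially, then $G$ is hyperbolic relative to mapping tori of polynomially growing automorphisms \cite{DL,Ghosh}. The work of Dru\c{t}u--Sapir \cite{DS} (see also \cite{BS}) then shows that a proper self-embedding forces a splitting over a cyclic or a parabolic subgroup. However, parabolic subgroups of $G$ can be far from abelian. Our first result answers the question in the negative.

\begin{thm}\label{thm:example}
Let $w=yby^{-1}by$. The group
\[
G=\langle a,t,b,y\mid at=ta,\ btb^{-1}=at,\ wa^2tw^{-1}=a^3t\rangle
\]
is free-by-cyclic, with fibre of rank $5$. It is not co-Hopfian, and it does not split over any subgroup with non-trivial centraliser. In particular, it does not split over an abelian subgroup.
\end{thm}

Thus $G$ is rigid, in the sense that none of its one-edge splittings supports a non-trivial Dehn twist. Its first Betti number is $3$. When the first Betti number is $1$, as it is for knot groups, we obtain a positive answer and an exact criterion.

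\begin{defn}
A splitting of a group is \emph{flexible} if there are an edge $e$ of the Bass--Serre tree and a hyperbolic element $z$ such that $e$ lies on the axis of $z$ and $z$ centralises the stabiliser of $e$.
\end{defn}

\begin{thm}\label{thm:betti}
Let $G$ be a free-by-cyclic group with $b_1(G)=1$ and exponentially growing monodromy. Then $G$ is co-Hopfian if and only if it has no flexible splitting with infinite cyclic edge stabilisers.
\end{thm}

We deduce Theorem~\ref{thm:betti} from the next statement, which holds for every monodromy.

\begin{thm}\label{thm:fibre}
For $G=F\rtimes_\Phi\ZZ$, the following are equivalent.
\begin{enumerate}
\item\label{it:commute} There are a proper self-embedding $\psi$ of $F$ and an element $r\in F$ with $\psi\circ\varphi=\ad_r\circ\varphi\circ\psi$, where $\ad_r(x)=rxr^{-1}$.
\item\label{it:embed} There is a proper self-embedding $f$ of $G$ with $\chi\circ f=\chi$.
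\item\label{it:flex} The group $G$ has a flexible splitting with infinite cyclic edge stabilisers.
\end{enumerate}
\end{thm}

These results fall short of a classification of all co-Hopfian free-by-cyclic groups. For $b_1(G)>1$, and for polynomially growing monodromy, we characterise only the existence of proper self-embeddings that preserve $\chi$.

\medskip

We now describe the proofs. The starting point for Theorem~\ref{thm:fibre} is a theorem of Mutanguha \cite{Mutanguha}, by which a proper self-embedding $\psi$ of $F$ is induced by an expanding immersion of a canonical free splitting $\T$. If $\psi$ commutes with $\Phi$, then the action of $F$ on $\T$ extends to $G$. Iterating the immersion turns an edge into an arbitrarily long arc with non-trivial stabiliser, so this action is not acylindrical. If the initial edge is chosen so that the image of its stabiliser under $\chi$ has least index, then all edges of the arc have the same stabiliser, and flexibility follows. For Theorem~\ref{thm:betti}, a comparison of growth rates shows that every self-embedding preserves $\chi$ up to sign.

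The group in Theorem~\ref{thm:example} is an amalgam $P*_ER$. Here $P$ is a double HNN extension of $\ZZ^2$, similar to the group of Gersten \cite{Gersten}. Squaring on $\ZZ^2$ extends to an endomorphism of $P$, a device also used by Wise \cite{Wise}. In our case this endomorphism is injective, and it fixes the free group $E$ generated by the stable letters. We embed $E$ in a free group $R$ of rank two as a proper malnormal subgroup that generates $H_1(R)$. Amalgamating with $R$ destroys the splittings of $P$ in question, while both the self-embedding and the free-by-cyclic structure survive.

\medskip

Section~\ref{s:background} fixes conventions and states the results we quote. In Section~\ref{s:flexible} we build self-embeddings from flexible splittings. Theorems~\ref{thm:fibre} and~\ref{thm:betti} are proved in Section~\ref{s:betti}, and Theorem~\ref{thm:example} in Section~\ref{s:example}.

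\section{Background}\label{s:background}

\subsection{Actions on trees}

Our reference for Bass--Serre theory is \cite{Serre}. Trees are simplicial, with edges of length one. A \emph{splitting} of a group $H$ is a minimal action of $H$ on a tree, without inversions and without a global fixed point. It is \emph{free} if its edge stabilisers are trivial. We say that $H$ \emph{splits over} $C$ if it has a splitting with one orbit of edges in which $C$ is an edge stabiliser. The stabiliser of a vertex or an edge $p$ is written $H_p$. A subgroup is \emph{elliptic} if it fixes a vertex. The trivial group counts as cyclic.

We use the following standard facts. A finitely generated group all of whose elements are elliptic is elliptic. A finitely generated group which is not elliptic has a unique minimal invariant subtree, and has finitely many orbits of edges in it. A finitely generated abelian group which is not elliptic preserves a line and acts on it by translations.

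Suppose that $\cY$ is a family of subtrees of a tree $\T$, each containing an edge, and that every edge of $\T$ lies in exactly one member of $\cY$. Join $Y\in\cY$ to a vertex $p$ of $\T$ whenever $p\in Y$. The resulting bipartite graph is a tree, which we call the \emph{skeleton} of $\cY$; compare \cite[Section~4]{Guirardel}.

\subsection{Growth rates}

Fix a basis of $F$, and let $\|x\|$ be the cyclically reduced length of $x\in F$. If $\psi\colon F\to F$ is injective, then the ratio $\|\psi(x)\|/\|x\|$, for $x\ne1$, is bounded above and below by positive constants. This is because finitely generated subgroups of $F$ are undistorted.

\begin{thm}[Levitt \cite{Levitt}]\label{thm:levitt}
Let $\varphi\in\Aut(F)$. For every non-trivial $x\in F$ the limit $\lambda(x)=\lim_{n\to\infty}\|\varphi^n(x)\|^{1/n}$ exists, and the function $\lambda$ takes only finitely many values.
\end{thm}

The outer class $\Phi$ \emph{grows exponentially} if $\lambda(x)>1$ for some $x$.

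\subsection{Injective endomorphisms of free groups}

A free splitting of $F$ is never a line, as $F$ is non-abelian and torsion-free. Moreover, a vertex with non-trivial stabiliser has infinite valence. We therefore take the vertices of a free splitting to be its branch points.

Let $\psi\colon F\to F$ be injective and let $\T$ be a free splitting of $F$. An \emph{expanding immersion} for $\psi$ is a continuous injective map $h\colon\T\to\T$ such that $h(xp)=\psi(x)h(p)$ for all $x\in F$ and $p\in\T$, and such that the length of $h^n(e)$ tends to infinity for every edge $e$. Such a map sends vertices to vertices and is a quasi-isometric embedding.

\begin{defn}
The pair $(\T,h)$ is a \emph{model} for $\psi$ if $h$ is an expanding immersion and there is $k\ge1$ with the following property: for every vertex stabiliser $B$, the group $\psi^k(B)$ lies in a free factor $B'$ of $F$ such that $\psi^k(B')$ is conjugate to $B'$.
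\end{defn}

The last condition holds when the vertex stabilisers form the elliptic free factor system of $\psi$, in the sense of \cite{Mutanguha}. The structure theorem of that paper provides an expanding immersion relative to this system, and so gives the following.

\begin{thm}[Mutanguha \cite{Mutanguha}]\label{thm:model}
Every proper self-embedding of $F$ has a model.
\end{thm}

\section{Flexible splittings}\label{s:flexible}

A Dehn twist along an edge is usually defined by an element of an adjacent vertex group that centralises the edge group. Using a hyperbolic element instead produces a proper self-embedding. Constructions of this kind appear in \cite{GAW,DP}; we record the version that we need.

\begin{prop}\label{prop:twist}
Suppose that a group $H$ has a flexible splitting, witnessed by an edge $e$ and a hyperbolic element $z$. Then $H$ has a proper self-embedding $f$ such that $\eta\circ f=\eta$ for every homomorphism $\eta\colon H\to\ZZ$ with $\eta(z)=0$.
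\end{prop}

\begin{proof}
Collapse all edges outside the orbit of $e$, and call the resulting tree $\T$. The stabiliser of $e$ is unchanged, and $z$ is still hyperbolic with $e$ on its axis. Let $\ell\ge1$ be its translation length. Label the endpoints of $e$ by $u$ and $v$ so that $z$ translates in the direction from $u$ to $v$. The arc $[u,zv]$ has length $\ell+1$, its first edge is $e$, and its last edge is $ze$. It is fixed pointwise by $H_e$.

If $u$ and $v$ lie in different orbits, then $H=H_u*_{H_e}H_v$. In this case let $f$ be the identity on $H_u$ and $\ad_z$ on $H_v$. Otherwise $H$ is an HNN extension of $H_u$ with a stable letter $s$ satisfying $su=v$. In this case let $f$ be the identity on $H_u$ and put $f(s)=zs$. Both maps are well defined because $z$ centralises $H_e$, and both satisfy $\eta\circ f=\eta$ when $\eta(z)=0$.

There is an $f$-equivariant map $h\colon\T\to\T$ sending $u$ to $u$, $v$ to $zv$, and $e$ linearly onto $[u,zv]$. We check that it is locally injective. For $g\in H_u$, the arc $h(ge)$ leaves $u$ along $ge$. In the amalgamated case, for $g\in H_v$ the arc $h(ge)$ leaves $zv$ along $zge$. In the HNN case, the remaining edges at $u$ are the edges $gs^{-1}e$ with $g\in H_u$, and $h(gs^{-1}e)$ leaves $u$ along $g(zs)^{-1}ze=gs^{-1}e$. Hence $h$ is locally injective, and so it multiplies all distances by $\ell+1$. In particular,
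\[
d(u,f(g)u)=(\ell+1)\,d(u,gu)\qquad\text{for all }g\in H.
\]
If $f(g)=1$, this shows that $g\in H_u$, so $g=f(g)=1$. It also shows that an element $g$ for which $d(u,gu)$ is positive and as small as possible is not in the image of $f$.
\end{proof}

\section{First Betti number one}\label{s:betti}

To extend the action on a model from $F$ to $G$, we need to know that models are unique. Their canonical nature is part of the picture in \cite{Mutanguha}. We include a proof of the precise statement used below.

\begin{lem}\label{lem:unique}
Let $(\T,h)$ and $(\T',h')$ be models for $\psi$. Then there is an $F$-equivariant isomorphism $\theta\colon\T\to\T'$ such that $\theta\circ h=h'\circ\theta$ on vertices.
\end{lem}

\begin{proof}
We first show that the two trees have the same elliptic subgroups. If $x\in F$ is elliptic in $\T'$, then so is $\psi(x)$. If $x$ is hyperbolic, then $h'$ maps its axis to a line along which $\psi(x)$ translates, so $\psi(x)$ is hyperbolic. There are finitely many orbits of edges and $h'$ is expanding. Hence the least translation length of a hyperbolic element of $\psi^n(F)$ tends to infinity with $n$.

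Let $B$ be a vertex stabiliser of $\T$, and take $k$ and $B'$ as in the definition of a model. The group $B'$ is conjugate into $\psi^{kn}(F)$ for every $n$, so none of its elements is hyperbolic in $\T'$. The same is then true of $\psi^k(B)$, and hence of $B$. Being a free factor, $B$ is finitely generated, so it is elliptic in $\T'$. The converse follows by symmetry.

Consequently there are equivariant Lipschitz maps $q\colon\T\to\T'$ and $\T'\to\T$. By cocompactness, their composites are at bounded distance from the identity maps, so $q$ is a quasi-isometry. Likewise, the $\psi$-equivariant maps $q\circ h$ and $h'\circ q$ are at bounded distance from each other, and so they induce the same map on ends.

For a triple $\xi$ of distinct ends of either tree, let $\med(\xi)$ be the centre of the tripod that they span. Every vertex arises in this way, since vertices are branch points and the trees have no leaves. The maps $h$ and $h'$ commute with $\med$, because they are injective. As $q$ is a quasi-isometry, there is a constant $K$ with
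\[
d\bigl(q(\med(\xi)),\med(q\xi)\bigr)\le K
\]
for every triple $\xi$ of distinct ends of $\T$. Suppose that $\med(\xi)=\med(\zeta)$. Applying the inequality to $h^n\xi$ and to $h^n\zeta$ gives
\[
d\bigl((h')^n\med(q\xi),(h')^n\med(q\zeta)\bigr)\le2K\qquad\text{for all }n.
\]
Since $h'$ is injective and expanding, $\med(q\xi)=\med(q\zeta)$. We may therefore define $\theta(\med(\xi))=\med(q\xi)$. This map on vertices is equivariant, lies within $K$ of $q$, and satisfies $\theta\circ h=h'\circ\theta$. The same construction applied to a quasi-inverse of $q$ gives its inverse.

It remains to show that $\theta$ preserves adjacency. Let $p_1,p,p_2$ be vertices with $p\in[p_1,p_2]$. Then $h^n(p)\in[h^n(p_1),h^n(p_2)]$ for all $n$. As $\theta$ is a quasi-isometry, the distance from $(h')^n\theta(p)$ to the arc $(h')^n[\theta(p_1),\theta(p_2)]$ is bounded independently of $n$. This distance is the length of the image under $(h')^n$ of the shortest arc from $\theta(p)$ to $[\theta(p_1),\theta(p_2)]$, so that arc is trivial. Thus $\theta$ preserves betweenness, and by symmetry so does $\theta^{-1}$. Hence $\theta$ extends to an isomorphism of trees.
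\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fibre}]
The endomorphisms $f$ of $G$ with $\chi\circ f=\chi$ are exactly the maps given by $f|_F=\psi$ and $f(t)=rt$, where $\psi$ is an endomorphism of $F$, $r\in F$, and $\psi\circ\varphi=\ad_r\circ\varphi\circ\psi$. Such an $f$ is injective, or surjective, if and only if $\psi$ is. This proves that \ref{it:commute} and \ref{it:embed} are equivalent.

Assume \ref{it:flex}, and let $e$ and $z$ witness flexibility. Write $G_e=\langle c\rangle$. If the normal subgroup $F$ were elliptic, it would act trivially by minimality, which is impossible as $F$ is not cyclic. The minimal subtree of $F$ is $G$-invariant, so it is the whole tree, and $F$ has finitely many orbits of edges. Hence some element $xt^k$ with $x\in F$ and $k\ne0$ fixes $e$, and so $\chi(c)\ne0$.

The element $c$ fixes every edge $z^ne$, and therefore the whole axis of $z$. Thus $z^{\chi(c)}c^{-\chi(z)}$ is hyperbolic with the same axis as $z$. It centralises $c$ and lies in $\ker\chi$. Proposition~\ref{prop:twist} now gives \ref{it:embed}.

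Finally, assume \ref{it:embed}, and let $\psi$ and $r$ be as above. By Theorem~\ref{thm:model}, $\psi$ has a model $(\T,h)$. Let $\T'$ be the tree $\T$ with the new action in which $x\in F$ acts as $\varphi(x)$, and put $h'=r^{-1}h$. We have
\[
h'(\varphi(x)p)=r^{-1}\psi(\varphi(x))h(p)=\varphi(\psi(x))h'(p),
\]
so $h'$ is an expanding immersion of $\T'$ for $\psi$. The vertex stabilisers of $\T'$ are the images under $\varphi^{-1}$ of those of $\T$. Since $\psi$ and $\varphi$ commute up to an inner automorphism, $(\T',h')$ is a model.

Lemma~\ref{lem:unique} provides an automorphism $\theta$ of $\T$ such that $\theta(xp)=\varphi(x)\theta(p)$, and such that $h\circ\theta=r\theta\circ h$ on vertices. Letting $t$ act as $\theta$, we obtain an action of $G$ on $\T$ with
\[
h(gp)=f(g)h(p)\qquad\text{for all }g\in G\text{ and all vertices }p.
\]
This action may have inversions, so for the rest of the proof $G_e$ denotes the pointwise stabiliser of the edge $e$.

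As $G_e\cap F$ is trivial, $\chi$ is injective on $G_e$. As $F$ has finitely many orbits of oriented edges, $G_e$ is non-trivial. So $\chi(G_e)=k_e\ZZ$ for some $k_e\ge1$. Choose $e$ with $k_e$ minimal, and choose $n$ so that the length of $h^n(e)$ exceeds the number of $F$-orbits of oriented edges. The group $C=f^n(G_e)$ fixes the arc $h^n(e)$ pointwise, and $\chi(C)=k_e\ZZ$. For every edge $e'$ of this arc we have $C\le G_{e'}$, so $k_{e'}$ divides $k_e$. By minimality $k_{e'}=k_e$, and therefore $G_{e'}=C$.

Orient the arc. It contains two distinct, coherently oriented edges of the form $e'$ and $ze'$ with $z\in F$. Then $z$ is hyperbolic and its axis contains $e'$. Moreover $zCz^{-1}=G_{ze'}=C$. Conjugation preserves $\chi$, which is injective on $C$, so $z$ centralises $C$. Subdividing each edge at its midpoint removes the inversions, and the stabiliser of a half-edge is the pointwise stabiliser of the original edge. This proves \ref{it:flex}.
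\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:betti}]
By Theorem~\ref{thm:fibre}, it suffices to show that if $G$ has a proper self-embedding $f$, then it has one which preserves $\chi$. Since $b_1(G)=1$, we have $\chi\circ f=m\chi$ for some $m\in\ZZ$. The group $G$ is not free, so $m\ne0$. After replacing $f$ with $f^2$ we may assume that $m\ge1$.

Put $\psi=f|_F$, which is an injective endomorphism of $F$. As $f(t^n)\in Ft^{mn}$, the element $\psi(\varphi^n(x))=f(t^n)\psi(x)f(t^n)^{-1}$ is conjugate in $F$ to $\varphi^{mn}(\psi(x))$. The map $\psi$ changes cyclically reduced lengths by a bounded factor, and so
\[
\lambda(x)=\lambda(\psi(x))^m\qquad\text{for all }x\in F\setminus\{1\}.
\]
Choose $x$ with $\lambda(x)>1$. If $m\ge2$, then the numbers $\lambda(\psi^j(x))=\lambda(x)^{1/m^j}$ are pairwise distinct, contrary to Theorem~\ref{thm:levitt}. Hence $m=1$.
\end{proof}

\section{A rigid example}\label{s:example}

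We turn to Theorem~\ref{thm:example}. Let $A=\langle a,t\rangle\cong\ZZ^2$, and consider the double HNN extension
\[
P=\langle A,b,c\mid btb^{-1}=at,\ ca^2tc^{-1}=a^3t\rangle,
\]
with Bass--Serre tree $\cS$. The subgroup $E=\langle b,c\rangle$ is free of rank two. Let $R$ be the free group on $b$ and $y$. The elements $b$ and $w=yby^{-1}by$ do not commute, so they freely generate a subgroup of $R$. Identifying $c$ with $w$, we obtain the group of Theorem~\ref{thm:example} as the amalgam
\[
G=P*_ER.
\]

\begin{lem}\label{lem:fbc}
The group $G$ is free-by-cyclic with fibre of rank $5$, and it is not co-Hopfian.
\end{lem}

\begin{proof}
Define $\chi\colon G\to\ZZ$ by $\chi(t)=\chi(b)=1$ and $\chi(a)=\chi(y)=0$, so that $\chi(c)=2$. Put $F_P=P\cap\ker\chi$. Each edge stabiliser of $\cS$ is mapped isomorphically onto $\ZZ$ by $\chi$. Hence $F_P$ acts on $\cS$ with trivial edge stabilisers, with one orbit of vertices and two orbits of edges. Its vertex stabilisers are conjugate to $\langle a\rangle$. So $F_P$ is free of rank $3$, and $P=F_P\rtimes\langle b\rangle$.

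The kernel of $\chi$ on $P*\langle y\rangle$ is the free product of $F_P$ and the free group on the elements $y_i=b^iyb^{-i}$, for $i\in\ZZ$. The relation $w=c$ reads $y_0y_1^{-1}y_2=cb^{-2}$. Therefore the kernel of $\chi$ on $G$ is the quotient of this free product by the relations
\[
y_iy_{i+1}^{-1}y_{i+2}=b^icb^{-i-2}\qquad(i\in\ZZ),
\]
whose right-hand sides lie in $F_P$. The relations with $i\ge0$ eliminate $y_2,y_3,\dots$ in turn, and those with $i<0$ eliminate $y_{-1},y_{-2},\dots$. What remains is $F_P*\langle y_0\rangle*\langle y_1\rangle$, a free group of rank $5$.

The assignment $a\mapsto a^2$, $t\mapsto t^2$, $b\mapsto b$, $y\mapsto y$ defines an endomorphism $f$ of $G$, which preserves $P$ and fixes $R$ pointwise. Each subgroup $\langle a^it\rangle$ is a direct factor of $A$, so it contains the square of an element of $A$ only if it contains the element itself. Thus $f$ takes reduced words of the HNN extension $P$ to reduced words, and $f|_P$ is injective by Britton's lemma. As $f$ fixes $E$ pointwise, it follows that $f(P\setminus E)\subseteq P\setminus E$. By the normal form theorem for amalgams, $f$ is injective. It is not surjective, since its image is killed by the homomorphism $G\to\ZZ/2\ZZ$ sending $t$ to $1$ and $a,b,y$ to $0$.
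\end{proof}

The word $w$ was chosen so that the next lemma holds as well.

\begin{lem}\label{lem:E}
The subgroup $E$ is proper and malnormal in $R$. If $R$ acts on a tree without inversions and with cyclic edge stabilisers, and $E$ is elliptic, then $R$ is elliptic.
\end{lem}

\begin{proof}
The Stallings graph \cite{Stallings} of $E$ has vertices $0,\dots,4$ and edges
\[
y\colon\ 0\to1,\quad 3\to2,\quad 4\to0;\qquad\qquad b\colon\ 0\to0,\quad 1\to2,\quad 3\to4.
\]
It is folded and is not a rose, so $E\ne R$. Take the off-diagonal part of the fibre product of this graph with itself, and divide by the involution exchanging the coordinates. The result has six edges, which form the two paths
\[
\{1,2\}-\{0,3\}-\{0,4\}-\{0,1\}-\{0,2\}-\{3,4\}\qquad\text{and}\qquad\{1,3\}-\{2,4\}.
\]
So the off-diagonal part is a forest, which means that $E$ is malnormal.

Suppose that the second assertion fails. Pass to the minimal subtree and collapse all but one orbit of edges. Then $R$ splits over a cyclic group $C$, with $E$ contained in a vertex group $R_1$. Since $w$ has exponent sum one in $y$, the group $E$ maps onto the abelianisation of $R$. So the splitting is not an HNN extension, and $R=R_1*_CR_2$ with $C\ne R_2$. Both factors are finitely generated, and a count of Euler characteristics gives $\rk R_1+\rk R_2=2+\rk C\le3$. As $R_1$ is non-abelian, $R_2$ is cyclic. But then $R_2/C$ is a non-trivial abelian quotient of $R$ in which $E$ has trivial image, a contradiction.
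\end{proof}

Consider the Bass--Serre tree of $P*_ER$. By malnormality of $E$, no non-trivial element fixes two distinct edges at a vertex of type $R$. This has two consequences:
\begin{align}
P\cap gPg^{-1}\ne\{1\}&\implies g\in P,\label{eq:PP}\\
R\cap gPg^{-1}\ne\{1\}&\implies g\in RP.\label{eq:RP}
\end{align}

\begin{lem}\label{lem:centralisers}
Let $C\le G$ be a subgroup with non-trivial centraliser.
\begin{enumerate}
\item\label{it:inP} If $C\cap P\ne\{1\}$, then $C\le P$.
\item\label{it:meetsE} If $C\cap E\ne\{1\}$, then $C$ is a cyclic subgroup of $P$ whose non-trivial elements are hyperbolic in $\cS$.
\item\label{it:inR} The group $C\cap R$ is cyclic.
\end{enumerate}
\end{lem}

\begin{proof}
Let $z\ne1$ centralise $C$. By \eqref{eq:PP}, the centraliser of a non-trivial element of $P$ lies in $P$. So if $C\cap P\ne\{1\}$, then $z\in P$, and hence $C\le P$. This is \ref{it:inP}.

For \ref{it:meetsE}, let $o$ be the vertex of $\cS$ with stabiliser $A$. The orbit $Eo$ spans a $4$-valent subtree on which $E$ acts freely. The four edges of this subtree at $o$ have stabilisers $\langle a^it\rangle$, for $0\le i\le3$, and any two of these intersect trivially. Hence a non-trivial element of $C\cap E$ is hyperbolic, and its axis $L$ has trivial pointwise stabiliser in $P$. The element $z\in P$ commutes with it, so $z$ acts on $L$ as a non-trivial translation. Thus $L$ is also the axis of $z$. Since $C\le P$ centralises $z$, it acts on $L$ by translations, and it does so faithfully.

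For \ref{it:inR}, assume that $C\cap R\ne\{1\}$, and let $p$ be the vertex with stabiliser $R$ in the Bass--Serre tree of $P*_ER$. If $C\cap R$ fixes an edge, then a conjugate of $C$ meets $E$ non-trivially, and \ref{it:meetsE} applies. Otherwise $p$ is the only fixed point of $C\cap R$, so $z$ fixes $p$. Then $C\cap R$ centralises a non-trivial element of the free group $R$, and is therefore cyclic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
In view of Lemma~\ref{lem:fbc}, only the assertion about splittings remains. Suppose that $G$ has a splitting $\T$ with one orbit of edges, whose edge stabilisers have non-trivial centralisers. We will find a global fixed point. By Lemma~\ref{lem:centralisers}\ref{it:inR}, no non-cyclic subgroup of $R$ fixes an edge of $\T$.

\smallskip
\emph{Step 1: $A$ is elliptic.} Otherwise $A$ acts by translations on a line $L$, through a non-zero homomorphism $\tau\colon A\to\ZZ$. Conjugate elements have equal translation lengths, so
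\[
|\tau(t)|=|\tau(at)|\qquad\text{and}\qquad|\tau(a^2t)|=|\tau(a^3t)|.
\]
If $\tau(a)\ne0$, these equations give $\tau(a)=-2\tau(t)=5\tau(a)$, which is absurd. So $\tau(a)=0$ and $\tau(t)\ne0$. All four elements $a^it$, for $0\le i\le3$, then have axis $L$ and translate in the same direction. It follows that $b$ and $c$ act on $L$ by translations. The non-cyclic group $[E,E]$ therefore fixes $L$ pointwise, a contradiction.

\smallskip
\emph{Step 2: $E$ is elliptic.} Suppose not, and let $Y$ be the minimal subtree of $P$. By Step~1 there is a $P$-equivariant map $\cS\to\T$ that sends vertices to vertices and edges to geodesics. Its image contains $Y$. Thus every edge $e$ of $Y$ is fixed by a non-trivial element of $P$ which is elliptic in $\cS$. Parts \ref{it:inP} and \ref{it:meetsE} of Lemma~\ref{lem:centralisers} give
\[
\{1\}\ne G_e\le P\qquad\text{and}\qquad G_e\cap E=\{1\}.
\]
So $E$ acts on $Y$ with trivial edge stabilisers and with no global fixed point. Each of its vertex stabilisers is then a proper free factor, possibly trivial. As $E$ has rank two, these stabilisers are cyclic.

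If $Y$ and $gY$ share an edge, then $g\in P$ by \eqref{eq:PP}. Since $G$ has one orbit of edges, every edge of $\T$ lies in exactly one translate of $Y$. Let $\widehat\T$ be the skeleton of the family of translates. The stabiliser in $G$ of the vertex $Y$ of $\widehat\T$ is $P$.

An edge of $\widehat\T$ is a pair $(gY,p)$ with $p$ a vertex of $gY$, and its stabiliser in $R$ is $R\cap gPg^{-1}\cap G_p$. If this group is non-trivial, then by \eqref{eq:RP} we may take $g\in R$, and the group equals $g(E\cap G_{g^{-1}p})g^{-1}$. Hence $R$ acts on $\widehat\T$ with cyclic edge stabilisers. The group $E$ fixes the vertex $Y$, and it fixes no other vertex because it is not cyclic. By Lemma~\ref{lem:E}, $R$ is elliptic in $\widehat\T$, so it must fix $Y$. This gives $R\le P$, and so $R=E$, a contradiction.

\smallskip
\emph{Step 3: $G$ is elliptic.} The group $E$ fixes no edge of $\T$, so by Step~2 it fixes a unique vertex $v$. The action of $R$ on $\T$ has cyclic edge stabilisers. By Lemma~\ref{lem:E}, $R$ is elliptic, and hence it fixes $v$.

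By Step~1, $A$ fixes a vertex $u$. We claim that it also fixes $v$. We may assume that $u\ne v$; let $e$ be the first edge of $[v,u]$. At least one of $b$ and $c$ moves $e$. If $be\ne e$, then $v\in[u,bu]$. The element $at=btb^{-1}$ fixes both $u$ and $bu$, so it fixes $v$. Then $t=b^{-1}(at)b$ fixes $v$ too, and these two elements generate $A$. If $ce\ne e$, the same argument shows that $a^3t$ and $a^2t$ fix $v$, and they also generate $A$. This proves the claim.

Since $A$ and $R$ generate $G$, the vertex $v$ is a global fixed point, contrary to the definition of a splitting.
\end{proof}

\begin{remark}
The group $G$ of Theorem~\ref{thm:example} has exponentially growing monodromy. Indeed, for polynomially growing monodromy, collapsing everything below the top stratum of a relative train track representative \cite{BH} gives an invariant free splitting of the fibre, and hence a splitting of the mapping torus over $\ZZ$. So the hypothesis $b_1(G)=1$ cannot be removed from Theorem~\ref{thm:betti}.
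\end{remark}

\end{document}
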